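\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[width=5.65in,height=8.0in,centering]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\abs}[1]{{\lvert #1 \rvert}}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\X}{{\mathfrak X}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\renewcommand{\P}{{\mathbb P}}

\begin{document}

\title{An upper bound theorem for the characteristic polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The class of the variety of critical points of a hyperplane arrangement records the $h$-vector of its broken circuit complex. We prove a sharp upper bound for every entry of this vector in terms of $h_1$ and $h_2$, valid for all matroids. In particular, the first two Betti numbers of an arrangement complement give sharp bounds for all the others. As an application, we determine the asymptotic range of the pair $(h_2,h_k)$ for each $k$. This describes all limits of characteristic polynomials of rank four, and it shows that they obey constraints which log-concavity does not detect.
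\end{abstract}

\maketitle
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Which polynomials are characteristic polynomials of hyperplane arrangements? For graphs, this is the title question of Wilf's paper~\cite{Wi76}. For complex arrangements, it asks for the possible Betti numbers of the complement~\cite{OS80}. The classical constraints include the lower bounds of Dowling and Wilson~\cite{DW74} and Macaulay's inequalities for the broken circuit complex: see \cite{Bj92}. More recent ones are quadratic and come from Hodge theory \cite{Huh12,AHK18}. Here we prove a constraint of another kind, which is most easily stated in terms of the following variety.

Let $\A$ be an essential central arrangement of $n$ hyperplanes in $\C^\ell$, with defining forms $f_1,\dots,f_n$, and put $c=n-\ell$. Let $\X(\A)\subset\P^{\ell-1}\times\P^{n-1}$ be the closure of the set of pairs $(x,\lambda)$ for which $x$ is a critical point of the master function $\prod_i f_i^{\lambda_i}$ \cite{CDFV11}. Denham, Garrousian and Schulze~\cite[Thm.~1.1]{DGS12} showed that
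\begin{equation}\label{eq:class}
[\X(\A)]=\sum_{i=0}^{\ell-1}h_i\,\xi^i\eta^{\ell-i},
\end{equation}
where $\xi$ and $\eta$ are the two hyperplane classes and
\begin{equation}\label{eq:defh}
h(\A,z)=\sum_{i\ge0}h_iz^i=(-z)^\ell\chi(\A,1-1/z).
\end{equation}
Huh~\cite{Huh15} used this description to prove that the sequence $(h_i)$ is log-concave. The result was extended to all matroids in \cite{ADH23}, and refined in \cite{BEST23}.

One always has $h_0=1$ and $h_1=c$. The next coefficient determines a unique real number $b=b(\A)$, with $0\le b\le c$, by
\begin{equation}\label{eq:defb}
h_2=\binom{c+1}{2}-\binom{b+1}{2}.
\end{equation}
Thus $b=0$ when $\A$ is generic in codimension two.

Suppose first that $\A$ is free, with exponents $\set{d_i+1}$. By Terao's theorem~\cite{Te81}, we have $h(\A,z)=\prod_i(1+d_iz)$, and \eqref{eq:defb} reads $\sum_i d_i(d_i+1)=b(b+1)$. The $d_i$ are nonnegative, so none of them exceeds $b$, and therefore
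\begin{equation}\label{eq:cubic}
\sum_{i=1}^\ell d_i(d_i+1)(d_i+2)\le b(b+1)(b+2).
\end{equation}
By Newton's identities, \eqref{eq:cubic} says that $h_3$ is at most the coefficient of $z^3$ in $(1+bz)(1-z)^{b-c}$. For a general arrangement the roots of $\chi(\A,t)$ are not real, and this argument is not available. Our main result is that its conclusion survives, in every degree and for every matroid. We write $\preceq$ for coefficientwise comparison of power series.

\begin{thm}\label{thm:main}
For any central arrangement $\A$, and more generally for any simple matroid,
\begin{equation}\label{eq:main}
h(\A,z)\preceq\frac{1+bz}{(1-z)^{c-b}}.
\end{equation}
If the two sides agree in some degree $k\ge3$, then at most one flat of rank two has more than two elements.
\end{thm}

For all integers $\ell\ge3$ and $0\le b\le c$, one real arrangement attains the bound in all degrees less than $\ell$. It consists of a pencil of $b+2$ hyperplanes together with generic ones (Example~\ref{ex:model}). In terms of Betti numbers $w_k$, the theorem says that
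\[
w_2=\binom n2-\binom{b+1}{2}\quad\text{implies}\quad
w_k\le\binom{n-b-1}{k}+(b+1)\binom{n-b-1}{k-1}
\]
for $k\le\ell$ (Corollary~\ref{cor:betti}). The statement is modelled on Lov\'asz's form of the Kruskal--Katona theorem~\cite[Exc.~13.31]{Lo79}, which also uses a real parameter. The ingredient special to matroids is an estimate for the change in $b$ under restriction (Theorem~\ref{th:restrict}). Its closest precedent is Abe's $b_2$-inequality~\cite{Ab16}: see Remark~\ref{rem:abe}.

As an application, we find that \eqref{eq:main} and nonnegativity are asymptotically the only conditions relating $h_1$, $h_2$ and $h_k$.

\begin{thm}\label{thm:limit}
Fix $k\ge3$. The limits of the pairs $(2h_2/c^2,\ k!\,h_k/c^k)$, along sequences of simple matroids with $c\to\infty$, form the set
\[
\Gamma_k=\set{(1-a^2,\,y)\ \middle|\ 0\le a\le1,\quad 0\le y\le(1-a)^{k-1}\bigl(1+(k-1)a\bigr)}.
\]
For any fixed $\ell>k$, each point of $\Gamma_k$ is a limit along real arrangements of rank $\ell$.
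\end{thm}

In rank four, the class \eqref{eq:class} involves only $h_1$, $h_2$ and $h_3$, so Theorem~\ref{thm:limit} answers the asymptotic form of the opening question there. It falls short of an answer in higher rank, where we obtain only these projections of the limit set. In particular, we do not determine the joint constraints on $h_3$ and $h_4$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Background and notation}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

From now on, $\A$ denotes a simple matroid of rank $\ell$ with $n\geq1$ elements, and $c=c(\A)=n-\ell$. An arrangement is identified with its matroid. The standard facts used in this section can be found in \cite{Bj92,OTbook}.

\subsection{Combinatorics}

We call the flats of ranks one, two and three \emph{points}, \emph{lines} and \emph{planes}. A line is \emph{nontrivial} if it has at least three points. A \emph{bridge} is a point whose deletion lowers the rank; no bridge lies on a nontrivial line. If every point is a bridge, $\A$ is \emph{Boolean}.

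The Poincar\'e polynomial is $\pi(\A,t)=\sum_kw_kt^k=(-t)^\ell\chi(\A,-1/t)$. With $h(\A,z)$ defined by \eqref{eq:defh}, we have
\begin{equation}\label{eq:pih}
\pi(\A,t)=\sum_{i=0}^{\ell}h_it^i(1+t)^{\ell-i},\qquad
h(\A,z)=(1-z)^\ell\,\pi\Bigl(\A,\frac{z}{1-z}\Bigr).
\end{equation}
Since $\chi(\A,1)=0$, the coefficient $h_i$ vanishes for $i\ge\ell$.

Given a point $e$, let $\A'$ be the deletion of $e$, and let $\A''$ be the restriction, that is, the simplification of the contraction by $e$. The points and lines of $\A''$ correspond to the lines and planes of $\A$ through $e$. If $e$ is not a bridge, then
\begin{equation}\label{eq:delres}
h(\A,z)=h(\A',z)+z\,h(\A'',z).
\end{equation}
Deleting a bridge does not change $h$, and $h=1$ in the Boolean case. It follows that each $h_i$ is nonnegative and cannot increase under deletion.

\subsection{The second coefficient}

Define
\[
\Delta=\Delta(\A)=\sum_{L}\binom{\abs{L}-1}{2},
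\]
where $L$ runs over the lines. Each pair of points lies on one line, so
\[
w_2=\sum_L(\abs L-1)=\binom n2-\Delta.
\]
Comparing with \eqref{eq:pih} gives $h_0=1$, $h_1=c$ and $h_2=\binom{c+1}2-\Delta$. Hence the number $b$ of \eqref{eq:defb} is the nonnegative solution of
\begin{equation}\label{eq:bDelta}
b(b+1)=2\Delta,
\end{equation}
and $b\le c$ because $h_2\ge0$. As $\Delta$ is an integer, either $b=0$ or $b\ge1$.

\subsection{The extremal series}

For real numbers $0\le\beta\le\gamma$, let
\[
F_{\gamma,\beta}(z)=(1+\beta z)(1-z)^{\beta-\gamma}\in\R[[z]].
\]
The factor $(1-z)^{\beta-\gamma}$ has nonnegative coefficients, all of which are positive if $\beta<\gamma$.

\begin{lem}\label{lem:monotone}
If $0\le\beta_1\le\beta_2\le\gamma$, then $F_{\gamma,\beta_2}\preceq F_{\gamma,\beta_1}$.
\end{lem}

\begin{proof}
We have
\[
\frac{\partial}{\partial\beta}F_{\gamma,\beta}=(1-z)^{\beta-\gamma}\bigl(z+(1+\beta z)\log(1-z)\bigr).
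\]
The second factor vanishes in degrees $0$ and $1$, and its other coefficients are negative.
\end{proof}

Suppose that $\B$ has rank $r\ge\ell\ge2$, and that $\A$ is its truncation to rank $\ell$. For an arrangement, this is the intersection with a generic subspace of dimension $\ell$. The two matroids have the same flats of rank less than $\ell$, so their Poincar\'e polynomials agree modulo $t^\ell$. By \eqref{eq:pih},
\begin{equation}\label{eq:trunc}
h(\A,z)\equiv(1-z)^{\ell-r}h(\B,z)\pmod{z^\ell}.
\end{equation}

\begin{exa}\label{ex:model}
Let $\ell\ge3$ and $0\le b\le n-\ell$ be integers. The direct sum of a line with $b+2$ points and $n-b-2$ bridges has rank $n-b$ and $h$-polynomial $1+bz$. Let $\G(n,\ell,b)$ be its truncation to rank $\ell$. This matroid is realizable over $\R$, and \eqref{eq:trunc} gives
\[
h(\G(n,\ell,b),z)\equiv F_{n-\ell,b}(z)\pmod{z^\ell}.
\]
\end{exa}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
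\section{A deletion-restriction inequality}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section we follow the invariant $b$ through a triple $(\A,\A',\A'')$. Invariants of $\A'$ and $\A''$ are marked with primes. Define the \emph{weight} of a point $e$ to be
\[
u(e)=\sum_{L\ni e}(\abs L-2)=n-1-\abs{\A''}.
\]
From the definition of $\Delta$, we see that
\begin{equation}\label{eq:Deltadel}
\Delta'=\Delta-u(e).
\end{equation}
If $e$ is not a bridge, then also
\begin{equation}\label{eq:coranks}
c'=c-1,\qquad c''=c-u(e).
\end{equation}

\begin{thm}\label{th:restrict}
If $e$ is not a bridge, then $b\le b''+u(e)$.
\end{thm}

Write $u=u(e)$. Let $L_1,\dots,L_d$ be the lines through $e$, and let $v_i=\abs{L_i}-2$, so that $\sum_iv_i=u$. In what follows, $P$ runs over the planes through $e$. For each of them, put
\[
I_P=\set{i\mid L_i\subset P},\qquad x_P=\abs{I_P}-2,\qquad
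q_P=\sum_{\substack{i,j\in I_P\\ i<j}}v_iv_j .
\]
The sets $I_P$ are the lines of $\A''$, and every pair of indices lies in exactly one of them. Therefore
\begin{equation}\label{eq:sums}
\sum_Px_P(x_P+1)=b''(b''+1),\qquad 2\sum_Pq_P=u^2-\sum_{i}v_i^2 .
\end{equation}
Choose $i_P\in I_P$ with $v_{i_P}$ as large as possible, and set
\[
J_P=I_P\setminus\set{i_P},\qquad y_P=\sum_{j\in J_P}v_j .
\]
We begin with an estimate inside a single plane.

\begin{lem}\label{lem:plane}
For each plane $P$ through $e$, we have $y_P^2\le2q_P$ and
\[
\sum_{\substack{L\subset P\\ e\notin L}}\binom{\abs L-1}{2}\le\binom{x_P+1}{2}+x_Py_P+q_P .
\]
\end{lem}

\begin{proof}
Let $r_P$ be the sum of $v_iv_j$ over pairs $i<j$ in $J_P$, so that $q_P=v_{i_P}y_P+r_P$. By the choice of $i_P$,
\[
y_P^2=\sum_{j\in J_P}v_j^2+2r_P\le v_{i_P}y_P+2r_P\le2q_P .
\]

The sets $L_i\setminus\set e$, for $i\in I_P$, partition $P\setminus\set e$. A line $L\subset P$ that misses $e$ has at most one point in each of them. Hence $L$ contains at least $\binom{\abs L-1}{2}$ pairs of points taken from two different sets with indices in $J_P$. No pair lies on two lines. Since $\abs{J_P}=x_P+1$, the total number of such pairs is
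\[
\sum_{\substack{i,j\in J_P\\ i<j}}(1+v_i)(1+v_j)=\binom{x_P+1}{2}+x_Py_P+r_P .
\]
The second claim follows, because $r_P\le q_P$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:restrict}]
The lines through $e$ contribute $\sum_iv_i(v_i+1)=\sum_iv_i^2+u$ to $2\Delta$. Each remaining line lies in exactly one plane through $e$. By Lemma~\ref{lem:plane} and \eqref{eq:sums},
\begin{equation}\label{eq:almost}
b(b+1)=2\Delta\le b''(b''+1)+2\sum_Px_Py_P+u(u+1).
\end{equation}

It remains to bound the middle term. The same lemma and \eqref{eq:sums} give $\sum_Py_P^2\le u^2$. Let $x=\sum_Px_P$. The $x_P$ are nonnegative, so
\[
x(x+1)\ge\sum_Px_P(x_P+1)=b''(b''+1),
\]
and thus $x\ge b''$. Consequently
\[
\sum_Px_P^2=b''(b''+1)-x\le(b'')^2 .
\]
By the Cauchy--Schwarz inequality, $\sum_Px_Py_P\le b''u$. Now \eqref{eq:almost} yields
\[
b(b+1)\le(b''+u)(b''+u+1),
\]
which is the claim.
\end{proof}

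\begin{rmk}\label{rem:abe}
For complex arrangements, Abe's $b_2$-inequality~\cite{Ab16} is equivalent to $\Delta\le\Delta''+\binom{u+1}2$, which is \eqref{eq:almost} without the middle term. It is proved using logarithmic derivations, and it does not extend to matroids. For example, take the affine plane of order $8$, and break each line of one parallel class into two-point lines. Choose a perfect matching made of these lines, and add a new point $e$ to each of its $32$ members. The resulting matroid of rank three has $u=32$, $\Delta=1376$ and $\Delta''+\binom{u+1}{2}=993$.
\end{rmk}

We also need a point whose deletion changes $b$ only a little.

\begin{lem}\label{lem:light}
Suppose that $\A$ is not Boolean, and let $e$ have least weight among the points that are not bridges. Then $u(e)\le b$ and $b-1\le b'\le b$.
\end{lem}

\begin{proof}
Let $u=u(e)$. If $u=0$, then $b'=b$ by \eqref{eq:Deltadel}, and we are done. Otherwise the nontrivial lines through $e$ contain at least $u+2$ points, none of which is a bridge. Delete $u$ of these points, one at a time. A deletion lowers the weight of any other point by at most one, so the $i$th point has weight at least $u-i+1$ when it is deleted. Applying \eqref{eq:Deltadel} at each step, we find
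\[
\Delta\ge u+(u-1)+\dots+1=\binom{u+1}{2}.
\]
Thus $1\le u\le b$. Finally, $b'(b'+1)=b(b+1)-2u$ lies between $(b-1)b$ and $b(b+1)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{An upper bound for the $h$-polynomial}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We now prove Theorem~\ref{thm:main} by comparing the recurrence \eqref{eq:delres} with the following identity for the extremal series.

\begin{prp}\label{prop:series}
Let $e$ be as in Lemma~\ref{lem:light}. Put $u=u(e)$ and $s=b'-b+1\in[0,1]$. Then
\begin{equation}\label{eq:series}
F_{c,b}=F_{c-1,b'}+zF_{c-u,b-u}+\rho(z)(1-z)^{b-c},
\end{equation}
where $\rho(z)$ has nonnegative coefficients. Its coefficient of $z^3$ is positive if $0<s<1$.
\end{prp}

\begin{proof}
After dividing by $(1-z)^{b-c}$, we see that \eqref{eq:series} holds with
\[
\rho(z)=1+bz-(1+b'z)(1-z)^s-z-(b-u)z^2 .
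\]
Write $(1-z)^s=1-\sum_{i\ge1}\epsilon_iz^i$. Since $0\le s\le1$, every $\epsilon_i$ is nonnegative. The first three are
\[
\epsilon_1=s,\qquad\epsilon_2=\frac{s(1-s)}2,\qquad\epsilon_3=\frac{s(1-s)(2-s)}6 .
\]
The constant term of $\rho$ is zero, and so is its linear coefficient $b-b'+s-1$. By \eqref{eq:bDelta}, \eqref{eq:Deltadel} and the equality $b=b'-s+1$,
\[
2(b-u)=b'(b'+1)-b(b-1)=2sb'+s(1-s).
\]
Hence the quadratic coefficient $\epsilon_2+b'\epsilon_1-(b-u)$ vanishes as well. For $i\ge3$, the coefficient of $z^i$ is $\epsilon_i+b'\epsilon_{i-1}$, and both claims follow.
\end{proof}

One case of the statement on equality has to be treated separately.

\begin{lem}\label{lem:h2}
If $b=c$, then $\A$ has at most one nontrivial line.
\end{lem}

\begin{proof}
The hypothesis means that $h_2=0$. Suppose there are two nontrivial lines. Choose three points on each, including the common point if there is one, and let $\B$ be the matroid on the chosen points. Either $\B$ has five points and rank three, or it has six points and rank at most four. In both cases $c(\B)\ge2$ and $\Delta(\B)=2$, so $h_2(\B)\ge1$. This is impossible, since $h_2$ cannot increase under deletion.
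\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We prove both assertions by induction on $n$. If $\A$ is Boolean, then $b=c=0$, both sides of \eqref{eq:main} equal $1$, and there are no nontrivial lines.

Otherwise, take $e$, $u$ and $s$ as in Proposition~\ref{prop:series}. By induction and \eqref{eq:coranks},
\[
h(\A',z)\preceq F_{c-1,b'},\qquad h(\A'',z)\preceq F_{c-u,b''}.
\]
Lemma~\ref{lem:light} and Theorem~\ref{th:restrict} give $0\le b-u\le b''\le c-u$. Therefore $h(\A'',z)\preceq F_{c-u,b-u}$, by Lemma~\ref{lem:monotone}. Subtracting \eqref{eq:delres} from \eqref{eq:series}, we obtain
\begin{multline}\label{eq:slack}
F_{c,b}-h(\A,z)=\bigl(F_{c-1,b'}-h(\A',z)\bigr)\\
+z\bigl(F_{c-u,b-u}-h(\A'',z)\bigr)+\rho(z)(1-z)^{b-c}.
\end{multline}
All three summands have nonnegative coefficients. This proves \eqref{eq:main}.

Now suppose that \eqref{eq:slack} vanishes in some degree $k\ge3$. By Lemma~\ref{lem:h2}, we may assume $b<c$, so that all coefficients of $(1-z)^{b-c}$ are positive. Each summand vanishes in degree $k$. From the third we conclude that $s\in\set{0,1}$. From the first we conclude, by induction, that $\A'$ has at most one nontrivial line.

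If $s=1$, then $u=0$, and $\A$ has the same nontrivial lines as $\A'$. If $s=0$, then $b'=b-1$ and $u=b$, so $b$ is a positive integer. When $b=1$ we have $\Delta=1$, and there is one nontrivial line. When $b\ge2$ we have $\Delta'>0$, so $\A'$ has exactly one nontrivial line $L$. A point of $\A'$ outside $L$ has weight at most $1<u$ in $\A$, so it is a bridge of $\A$, by the choice of $e$. Hence every nontrivial line of $\A$ lies in $L\cup\set e$. Such a line contains two points of $L$, and so it is the line spanned by $L$.
\end{proof}

\begin{exa}
Consider an arrangement of ten hyperplanes of rank four with $h_2=11$. The braid arrangement, with $h$-vector $(1,6,11,6)$, is one of these. Macaulay's inequality allows $h_3\le21$, and log-concavity allows $h_3\le20$. Here $c=6$ and $b=4$, and
\[
F_{6,4}(z)=1+6z+11z^2+16z^3+\cdots.
\]
So the largest possible value of $h_3$ is $16$, attained by $\G(10,4,4)$.
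\end{exa}

\begin{rmk}
For any $\A$, write $\chi(\A,t)=\prod_{i=1}^\ell(t-d_i-1)$ with $d_i\in\C$. The passage between \eqref{eq:cubic} and the bound on $h_3$ uses only Newton's identities. Thus \eqref{eq:cubic} holds for every simple matroid.
\end{rmk}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Application to Betti numbers and limits}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Betti numbers}

For a complex arrangement, $w_k$ is the $k$th Betti number of the complement~\cite{OS80}. For a real one, $\pi(\A,1)$ is the number of chambers~\cite{Za75}. Binomial coefficients are read as polynomials in their upper argument.

\begin{cor}\label{cor:betti}
For $1\le k\le\ell$, we have
\[
w_k\le\binom{n-b-1}{k}+(b+1)\binom{n-b-1}{k-1},
\]
and $\pi(\A,1)\le(b+2)\,2^{n-b-1}$. If $\ell\ge3$ and $b$ is an integer, then
\[
\pi(\A,t)\preceq\pi(\G(n,\ell,b),t).
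\]
\end{cor}

\begin{proof}
By \eqref{eq:pih}, $w_k=\sum_{i\le k}\binom{\ell-i}{k-i}h_i$ is a nonnegative combination of the $h_i$. So Theorem~\ref{thm:main} bounds $w_k$ by the coefficient of $t^k$ in
\[
(1+t)^\ell F_{c,b}\Bigl(\frac{t}{1+t}\Bigr)=\bigl(1+(b+1)t\bigr)(1+t)^{n-b-1}.
\]
Likewise $\pi(\A,1)=2^\ell h(\A,1/2)\le2^\ell F_{c,b}(1/2)$. The last claim follows from Example~\ref{ex:model}, since $h_\ell=0$.
\end{proof}

\subsection{Critical points}

Let $\A$ be an essential complex arrangement. For generic $\lambda$ with $\sum_i\lambda_i=0$, the master function has exactly $h_{\ell-1}$ critical points on the projective complement: see \cite{OT95} and \cite[\S4]{DGS12}. Theorem~\ref{thm:main} in degree $\ell-1$, together with Example~\ref{ex:model}, gives the following.

\begin{cor}\label{cor:critical}
If $\ell\ge3$, the number of these critical points is at most
\[
\binom{n-b-2}{\ell-1}+b\binom{n-b-3}{\ell-2}.
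\]
For integral $b$, the bound is attained by $\G(n,\ell,b)$, which maximizes every coefficient of the class \eqref{eq:class} among arrangements with the same $n$, $\ell$ and $b$.
\end{cor}

\subsection{Limits of characteristic polynomials}

The coefficient of $z^i$ in $(1-z)^{-m}$ is a polynomial in $m$ with leading term $m^i/i!$. Hence, if $c\to\infty$ while $\beta/c\to a$ and $\gamma/c\to\sigma$, then
\begin{equation}\label{eq:limitF}
F_{\gamma,\beta}(t/c)\longrightarrow(1+at)e^{(\sigma-a)t}
\end{equation}
coefficient by coefficient.

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
Suppose that $(2h_2/c^2,\,k!\,h_k/c^k)$ tends to $(x,y)$. By \eqref{eq:defb}, we have $0\le x\le1$, and $b/c$ tends to $a=\sqrt{1-x}$. Theorem~\ref{thm:main} and \eqref{eq:limitF} give
\[
0\le y\le k!\,[t^k]\,(1+at)e^{(1-a)t}=(1-a)^{k-1}\bigl(1+(k-1)a\bigr),
\]
where $[t^k]$ extracts the coefficient of $t^k$. So $(x,y)\in\Gamma_k$.

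For the converse, fix $\ell>k$ and real numbers $0\le a\le\sigma\le1$. For each positive integer $c$, let $b=\lfloor ac\rfloor$ and $p=\lfloor\sigma c\rfloor$. Add bridges to $\G(p+k,k,b)$ until there are $c+\ell$ points. The result has rank $c+\ell-p\ge\ell$. Let $\A_c$ be its truncation to rank $\ell$, which is realizable over $\R$. By Example~\ref{ex:model} and \eqref{eq:trunc},
\[
h(\A_c,z)\equiv(1-z)^{p-c}\,\bigl[F_{p,b}(z)\bigr]_{<k}\pmod{z^\ell},
\]
where $[\,\cdot\,]_{<k}$ denotes the part of degree less than $k$. Since $k\ge3$, the right side agrees with $F_{c,b}$ in degree two. Thus $2h_2/c^2\to1-a^2$. By \eqref{eq:limitF}, the numbers $k!\,h_k/c^k$ tend to
\[
y(\sigma)=k!\,[t^k]\Bigl(e^{(1-\sigma)t}\,\bigl[(1+at)e^{(\sigma-a)t}\bigr]_{<k}\Bigr).
\]
This is a polynomial in $\sigma$, with
\[
y(a)=(1-a)^{k-1}\bigl(1+(k-1)a\bigr),\qquad y(1)=0 .
\]
It takes every intermediate value on $[a,1]$, which completes the proof.
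\end{proof}

\begin{rmk}
Let $y_i$ denote the limit of $i!\,h_i/c^i$, so that $y_1=1$ and $y_2=1-a^2$. Log-concavity of $(y_i)$ is a stronger condition than the one inherited from log-concavity of $(h_i)$. Even so, it permits
\[
y_k=y_2^{k-1}=(1-a)^{k-1}(1+a)^{k-1}\qquad\text{for all }k\ge1 .
\]
Theorem~\ref{thm:limit} replaces the factor $(1+a)^{k-1}$ by $1+(k-1)a$. For $k\ge3$ and $0<a<1$ this is strictly smaller, and the ratio of the two factors tends to $2^{k-1}/k$ as $a\to1$.
\end{rmk}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\end{document}
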